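# On the conjectures of Rognes and Galatius–Kupers–Randal-Williams for the higher Steinberg modules of a local ring

Claude

*Autonomous unpublished manuscript*

In [R1] Rognes filtered the algebraic $K$-theory spectrum of a ring $R$ by rank. The quotient $F_nK(R)/F_{n-1}K(R)$ is the spectrum of homotopy orbits of $GL_n(R)$ acting on the *stable building* $\mathbf D(R^n)$. He made two conjectures about this building for $R$ local or Euclidean (see [GKRW, §1.1]). The first [R1, Conjecture 12.3] is that it is $(2n-3)$-connected. The second [R2, Conjecture 4.6.3] concerns the group in the critical degree, the *stable Steinberg module*
$$\Delta(R^n):=H_{2n-2}\mathbf D(R^n),$$
and says that its $GL_n(R)$-coinvariants are torsion for $n\ge2$. The relation with Beilinson–Soulé vanishing is explained in [R3]. This note is about the second conjecture.

For $V$ free of rank $n$, the $k$-th space of $\mathbf D(V)$ is built out of $k$-tuples of flags having a common basis. The top homology of the first space is the Steinberg module $St(V)$. That of the second is a submodule $St^2(V)\subset St(V)\otimes St(V)$. The pairing for which complete flags are orthonormal gives an invariant map $\varepsilon:St^2(V)\to\mathbf Z$.

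Galatius, Kupers and Randal-Williams proved that over a field $\varepsilon$ is an isomorphism on coinvariants. From this they computed the critical homology group of the homotopy orbits for infinite fields [GKRW, Theorems B and C]. They conjectured the analogue for connected semi-local rings with infinite residue fields, and proved it in ranks $n\le 3$ (see the remark following their Theorem B, and their §7). As far as I know, the higher ranks have remained open. Meanwhile Rognes's first conjecture has been proved for fields by Miller, Patzt and Wilson [MPW], and disproved for several Euclidean domains [C].

Let $d_n$ be the greatest common divisor of the $\binom na$ for $0<a<n$. Thus $d_1=0$, $d_n=p$ if $n>1$ is a power of the prime $p$, and $d_n=1$ otherwise. We prove the following (Corollaries 3.4.1 and 3.4.2).

**Theorem 1.** *Let $R$ be a local ring with infinite residue field, a commutative semi-local ring with infinite residue fields, or a division ring. Let $V$ be free of rank $n\geq1$.*

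*(a) The $\mathbf Z[GL(V)]$-module $St^2(V)$ is generated by one element, and $\varepsilon$ induces an isomorphism $St^2(V)_{GL(V)}\cong\mathbf Z$.*

*(b) The image of this element generates $\Delta(V)$, and*
$$\Delta(V)_{GL(V)}\cong H_{2n-2}\big(\mathbf D(V)_{hGL(V)}\big)\cong\mathbf Z/d_n .$$

Part (a) is the conjecture of Galatius, Kupers and Randal-Williams, in all ranks. Part (b) gives Rognes's second conjecture for these rings, with the exact order of the torsion. In terms of $K$-theory we obtain the following (Corollary 3.5.1).

**Theorem 2.** *Let $R$ be a commutative ring as in Theorem 1, and let $n\ge1$. Then $\pi_{2n}F_nK(R)\to K_{2n}(R)$ is surjective, and there is an exact sequence*
$$0\to\mathbf Z/d_{n+1}\to\pi_{2n-1}F_nK(R)\to K_{2n-1}(R)\to0 .$$

We obtain nothing for local rings with finite residue field, other than finite fields themselves, nor for $\mathbf Z$.

The stabilization argument of §2.4 parallels Simpson's proof of the stabilization hypothesis for $n$-categories [S]. He records the least dimension of the cells needed to build an object, and shows that these dimensions add in products. Since the defect of suspension is made of products, it vanishes in a range. Here the $(k+1)$-st building is obtained from the suspension of the $k$-th by attaching products of buildings of smaller rank. Counting cells shows that the critical group is stable from $k=3$ on, and determines the step from $k=2$ to $k=3$. To start the count, we sort the factors of a product by their position relative to a generic hyperplane. The same sorting produces the generator in Theorem 1.

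Several ingredients have antecedents. The decomposition 2.2.2 is due to [MPW] for principal ideal domains, following a strategy of [GKRW]. For fields, 2.3.3 is the Koszulness theorem of Miller, Nagpal and Patzt [MNP]. The vanishing below the critical degree is known for fields [MPW], and on homotopy orbits for semi-local rings [GKRW, Theorem A]. It is a tool here, proved for completeness, and I claim no priority for it. The cycles of §3.2 are given by Goncharov's formula for the symbol of an iterated integral [G]. Over a field they were introduced into this subject, as generators of $St\otimes St$, by Charlton, Radchenko and Rudenko [CRR]. The new point is that they still generate $St^2$ over the rings of Theorem 1, where $St^2$ is smaller than $St\otimes St$.

Section 1 fixes notation, §2 contains the cell counts, and §3 constructs the generator and deduces the theorems.

## 1. Preliminary remarks

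### 1.1 Rings and summands

**1.1.1** Our rings have invariant basis number, and their finitely generated stably free modules are free. This holds for all the rings of Theorem 1. Throughout, $V$ is a free right module of rank $n\ge1$.

A *summand* is a submodule $W$ such that $W$ and $V/W$ are free. If $W\subset W'$ are summands then $W'/W$ is stably free, hence free. In particular $W=W'$ if the ranks agree. *Lines* and *hyperplanes* are summands of rank one and of corank one. We write $\langle v\rangle$ for the line generated by $v$. Direct sum decompositions are ordered, and their terms are nonzero summands unless we say otherwise.

**1.1.2** Let $H\subset V$ be a hyperplane. A summand $W$ is *transverse* if $W+H=V$. It is *good* if it is transverse or contained in $H$.

A summand which is a sum of good summands is good. If $W$ is transverse, then $W\cap H$ is a hyperplane of $W$, and a summand of $W$ is good for $W\cap H$ exactly when it is good for $H$. A transverse line maps isomorphically onto $V/H$.

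**1.1.3** Call $R$ *admissible* if, for every $V$ and every finite set of summands of $V$, there is a hyperplane for which all of them are good.

The rings of Theorem 1 are admissible. Over a division ring every subspace is good. In the other cases, choose a basis vector $v_j$ in $V$ and in each of the given nonzero summands. It suffices to find a linear form $f$ with all $f(v_j)$ invertible, and to put $H=\ker f$. Modulo the Jacobson radical, this asks us to avoid finitely many proper subspaces of a vector space over each residue field. That is possible because these fields are infinite.

From now on $R$ is admissible.

### 1.2 The buildings

**1.2.1** A *flag of length $s$* is a chain of summands $0=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_s=V$. It is *complete* if $s=n$. A family of flags is *compatible* if there is a basis of $V$ such that each member of each flag is spanned by a subset of the basis. Such a basis is called *adapted*.

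Let $C^1(V)$ be the free abelian group on the flags, graded by length, with differential
$$dF=\sum_{i=1}^{s-1}(-1)^{i-1}(F\text{ with }F_i\text{ omitted}).$$
Let $C^k(V)\subset C^1(V)^{\otimes k}$ be the subcomplex spanned by the compatible $k$-tuples. Appending the flag of length one gives an inclusion $C^k(V)[1]\subset C^{k+1}(V)$, where $[1]$ raises degrees by one.

**1.2.2** The complex $C^k(V)$ is the reduced normalized chain complex of Rognes's $k$-dimensional building ([R1], see also [MPW, §1.2]). The inclusions above correspond to the structure maps of the spectrum, so
$$H_j\mathbf D(V)=\operatorname{colim}_k H_{j+k}C^k(V).$$
We put $St(V):=H_nC^1(V)$ and $St^2(V):=H_{2n}C^2(V)$. These are groups of cycles of top degree, so they are free abelian. The map $\varepsilon$ sends a cycle to the sum of its coefficients on the pairs $(F,F)$. By convention $St(0)=\mathbf Z$.

**1.2.3** We use the following results of [R1]. The spectrum $\mathbf D(V)$ is connective. The $K$-theory spectrum of finitely generated free modules has an exhaustive filtration, natural in $R$, with
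$$F_nK(R)/F_{n-1}K(R)\simeq\mathbf D(R^n)_{hGL_n(R)}.$$
Its homotopy groups in positive degrees are the usual $K_j(R)$.

### 1.3 The shuffle product

**1.3.1** Suppose $V=W\oplus W'$, and let $F$ and $F'$ be flags of lengths $p$ and $q$ in the two terms. A $(p,q)$-shuffle determines a flag of length $p+q$ in $V$, with members of the form $F_i\oplus F'_j$. The signed sum over all shuffles defines a chain map
$$C^1(W)\otimes C^1(W')\to C^1(V).$$
This product is associative and graded commutative. Applying it to each of $k$ flags, with the Koszul sign, gives a product on $C^k$.

For a line $L$, we denote the generator of $St(L)=\mathbf Z$ again by $L$. If $V=L\oplus L'$, then
$$L\cdot L'=(L)-(L'),$$
where $(L)$ is the flag $0\subset L\subset V$.

**1.3.2** The signs have a geometric meaning. Associate to a flag of length $s$ the oriented open cell $\{t_1<\dots<t_s\}\subset\mathbf R^s$. The differential of 1.2.1 is its Borel–Moore boundary. The shuffle product describes the subdivision of a product of two such cells by the hyperplanes $t_i=t'_j$.

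## 2. Stabilization

### 2.1 Minimal dimension

**2.1.1** All our complexes are bounded below and consist of free abelian groups. Following [S], define the *minimal dimension* $m(X)$ to be the largest $m$ such that $X$ is quasi-isomorphic to such a complex with all its generators in degrees $\ge m$. Equivalently, it is the first degree in which $X$ has homology. For acyclic $X$ we put $m(X)=\infty$.

**2.1.2** If $X$ has a finite filtration whose quotients are direct sums of complexes of minimal dimension $\geq m$, then $m(X)\ge m$.

Minimal dimensions add in products. Precisely, if $m(X)\ge a$ and $m(Y)\ge b$, then
$$m(X\otimes Y)\ge a+b,\qquad H_{a+b}(X\otimes Y)=H_a(X)\otimes H_b(Y).$$
For chain complexes this is just the Künneth formula. The work lies in cutting the buildings into products.

### 2.2 The main estimate

**2.2.1** For a flag $F$, let $C^k(V;F)\subset C^k(V)$ be spanned by the $k$-tuples which remain compatible when $F$ is added. Filter $C^{k+1}(V)$ by the length $s$ of the last flag. The quotients are
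$$gr_s=\bigoplus_{F\text{ of length }s}C^k(V;F)[s],$$
and $gr_1$ is the subcomplex $C^k(V)[1]$.

A *splitting* of $F$ is a decomposition $V=W_1\oplus\dots\oplus W_s$ with $F_i=W_1\oplus\dots\oplus W_i$ for all $i$.

**2.2.2 Theorem.** *For $k\ge1$, the product*
$$\bigoplus_{\text{splittings of }F}C^k(W_1)\otimes\dots\otimes C^k(W_s)\longrightarrow C^k(V;F)$$
*is a quasi-isomorphism. In particular $m(C^k(V;F))\ge\sum_i m(C^k(F_i/F_{i-1}))$.*

**2.2.3** *Proof:* There is nothing to prove for $s=1$. Otherwise put $W=F_1$ and $Q=V/W$. Let $F'$ be the flag induced in $Q$, and let $\Sigma$ be the set of linear sections $Q\to V$. A splitting of $F$ is the same as an element of $\Sigma$ together with a splitting of $F'$. By induction on $s$, it suffices to show that the product
$$\mu:\mathbf Z[\Sigma]\otimes C^k(W)\otimes C^k(Q;F')\to C^k(V;F)$$
is a quasi-isomorphism.

A tuple $G$ in the target induces a tuple $G'$ in $W$ and a tuple $G''$ in $Q$, by intersecting or projecting and then deleting repetitions. Filter both sides of $\mu$ by the total length $\ell$ of $G'$ and $G''$. Each term of the differential either preserves $(G',G'')$ or lowers $\ell$. So the graded complexes are direct sums indexed by the pairs $(G',G'')$.

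Fix such a pair. The corresponding piece of the source is $\mathbf Z[\Sigma]$, placed in degree $\ell$.

**2.2.4** To describe the piece of the target, choose a basis $\{a\}$ of $W$ adapted to $G'$, and a basis $\{b\}$ of $Q$ adapted to $G''$ and $F'$. Let $p_j$ and $q_j$ be the lengths of the $j$-th flags of $G'$ and $G''$. Consider the convex open set
$$\Omega=\{x^j_1<\dots<x^j_{p_j},\ \ y^j_1<\dots<y^j_{q_j}\quad(1\le j\le k)\}\subset\mathbf R^\ell .$$
The hyperplanes $x^j_\alpha=y^j_\beta$ cut it into relatively open convex cells. Put $x^j(a):=x^j_\alpha$, where $\alpha$ indexes the first member of the $j$-th flag of $G'$ which contains $a$. Define $y^j(b)$ in the same way.

A cell $\omega$ and a section $\sigma\in\Sigma$ determine a tuple of total length $\dim\omega$. After choosing any point of $\omega$, the members of its $j$-th flag are the spans of
$$\{a:x^j(a)\le t\}\cup\{\sigma(b):y^j(b)\le t\},\qquad t\in\mathbf R .$$
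Every tuple $G$ lying over $(G',G'')$ arises in this way, for a unique $\omega$. Indeed, take a basis adapted to $G$ and $F$, and let the image of $\sigma$ be spanned by the basis vectors outside $W$.

Let $P$ be the set of pairs $(a,b)$. Choosing an origin in $\Sigma$ identifies it with the set of matrices $R^P$. For a given $\omega$, two sections give the same tuple exactly when their entries agree on
$$P(\omega):=\{(a,b):x^j(a)>y^j(b)\text{ on }\omega\text{ for some }j\}.$$
The piece of the target is therefore
$$\bigoplus_\omega\mathbf Z[R^{P(\omega)}].$$
By 1.3.2, its differential is the cellular boundary in $\Omega$, combined with the projections $R^{P(\omega)}\to R^{P(\omega')}$ for the faces $\omega'$ of $\omega$.

**2.2.5** Write $\mathbf Z[R]=\mathbf Z[0]\oplus J$, where $[0]$ is the generator given by $0\in R$ and $J$ is the kernel of the augmentation. Then
$$\mathbf Z[R^{P(\omega)}]=\bigoplus_{S\subset P(\omega)}J^{\otimes S}.$$
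The projection to a face $\omega'$ is the identity on the terms with $S\subset P(\omega')$, and zero on the others. So our piece is
$$\bigoplus_{S\subset P}J^{\otimes S}\otimes C^{BM}_*(\Omega_S).$$
Here $\Omega_S$ is the open union of the cells with $S\subset P(\omega)$, and $C_*^{BM}$ is the cellular Borel–Moore complex.

The set $\Omega_S$ is stable under adding the same positive constant to all the $x$-coordinates. For a large enough constant, this moves any given compact subset into the nonempty convex subset of $\Omega$ where $x^j_\alpha>y^j_\beta$ for all $j,\alpha,\beta$. That subset is contained in $\Omega_S$ because $k\ge1$. Hence $\Omega_S$ is contractible.

By Poincaré duality, the Borel–Moore homology of $\Omega_S$ is $\mathbf Z$ in degree $\ell$, generated by the oriented sum of its top cells. On the term $J^{\otimes S}$ of $\mathbf Z[\Sigma]=\mathbf Z[R^P]$, the map $\mu$ is the tensor product with this sum. Thus $\mu$ is a quasi-isomorphism on graded pieces, and the filtration is finite. The final estimate follows from 2.1.2. ///

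### 2.3 Relation with the bar complex

We first recover the Solomon–Tits theorem for our rings, in a form which keeps track of a hyperplane.

**2.3.1 Lemma.** *The homology of $C^1(V)$ is concentrated in degree $n$. For any hyperplane $H$, the elements of $St(V)$ involving only flags with good members form the subgroup*
$$\bigoplus_{L\text{ transverse line}}St(H)\cdot L .$$

*Proof:* Use induction on $n$, the case $n=1$ being clear. A flag is compatible with $0\subset H\subset V$ exactly when its members are good. Necessity is immediate. For sufficiency, choose a transverse line $L$ in the first transverse member. Each member $G$ is then either $G\cap H$ or $(G\cap H)\oplus L$, so a basis of $H$ adapted to the $G\cap H$ extends to a common adapted basis of $V$.

By 2.2.2 and induction, the subcomplex spanned by these flags has homology $\bigoplus_L St(H)\cdot L$, in degree $n$. By admissibility, every cycle of $C^1(V)$ lies in such a subcomplex for some $H$. ///

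**2.3.2** Define the bar complex $B(V)$ by
$$B_s(V)=\bigoplus_{V=W_1\oplus\dots\oplus W_s}St(W_1)\otimes\dots\otimes St(W_s),$$
$$d(w_1|\dots|w_s)=\sum_{i=1}^{s-1}(-1)^{i-1}(w_1|\dots|w_iw_{i+1}|\dots|w_s).$$
We call the $W_i$ the *blocks*, and put $B(0)=\mathbf Z$.

Send $(w_1|\dots|w_s)$ to $(w_1\cdots w_s)\otimes F\in C^2(V)$, where $F$ is the flag split by the blocks. By 2.2.2 and 2.3.1, the homology of $C^1(V;F)$ is concentrated in degree $n$, and our map identifies it with the terms of $B_s(V)$ that split $F$. Using the filtration 2.2.1, we get an injective quasi-isomorphism
$$B(V)[n]\to C^2(V).$$

**2.3.3 Proposition.** *We have $m(B(V))\ge n$. Hence $m(C^2(V))\ge2n$.*

*Proof:* Use induction on $n$. Fix a hyperplane $H$. For good $W$, let $A(W)\subset St(W)$ consist of the elements involving only flags with good members. These groups are closed under products. If $W\subset H$ then $A(W)=St(W)$. If $W$ is transverse, then by 2.3.1
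$$A(W)=\bigoplus_{L\subset W\text{ transverse}}St(W\cap H)\cdot L .$$
Let $B^H\subset B(V)$ be the subcomplex with good blocks and entries $w_i\in A(W_i)$. Every element of $B(V)$ lies in some $B^H$, so it suffices to show that $m(B^H)\ge n$.

Filter $B^H$ by the number $r\ge1$ of transverse blocks. Passing to the quotients discards the terms of $d$ which multiply two transverse blocks.

Next, for each transverse block take the total rank of that block and all preceding blocks, and add up these $r$ numbers. The sum increases when a transverse block is multiplied by the block following it. It is preserved by the other remaining terms of $d$. Filtering by this sum, we are left with the direct sum of the complexes
$$K(U_1)\otimes\dots\otimes K(U_r)\otimes B(W),\qquad V=U_1\oplus\dots\oplus U_r\oplus W .$$
Here the $U_i$ are transverse and $W\subset H$ may be zero. The complex $K(U)$ is formed by the bar elements in $U$ whose last block, and no other, is transverse.

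By the formula for $A$, the complex $K(U)$ is a direct sum over the transverse lines $L\subset U$. The term indexed by $L$ is spanned by the elements $(w_1|\dots|w_j|wL)$ with
$$U\cap H=W_1\oplus\dots\oplus W_j\oplus W',\qquad w_i\in St(W_i),\quad w\in St(W'),$$
where $W'$ may be zero. Suppose $U\cap H\neq0$. The elements with $W'\ne0$ form a subcomplex, and the last term of $d$ maps the span of those with $W'=0$ isomorphically onto it. So $K(U)$ is acyclic. If instead $U$ is a line, then $K(U)$ is $\mathbf Z$ in degree $1$.

In both cases $m(K(U))\ge\operatorname{rank}U$. Also $m(B(W))\ge\operatorname{rank}W$ by induction, since $r\geq 1$. Adding dimensions by 2.1.2 gives $m(B^H)\ge n$. ///

### 2.4 The stable range

**2.4.1 Theorem.** *For $k\ge2$ we have $m(C^k(V))\ge2n+k-2$. The map*
$$H_{2n+k-2}C^k(V)\to H_{2n+k-1}C^{k+1}(V)$$
*is an isomorphism for $k\ge3$. For $k=2$ it is surjective, and its kernel is spanned by the products. Thus $\mathbf D(V)$ is $(2n-3)$-connected, and there is an exact sequence of $GL(V)$-modules*
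$$\bigoplus_{V=W\oplus W'}St^2(W)\otimes St^2(W')\to St^2(V)\to\Delta(V)\to0 .$$

*Proof:* The bound for $k=2$ is 2.3.3. Suppose it is known for some $k\ge2$ and all $V$. By 2.2.2, the quotients in 2.2.1 satisfy
$$m(gr_s)\ge 2n+s(k-2)+s=2n+s(k-1).$$
Therefore $X:=C^{k+1}(V)/C^k(V)[1]$ has
$$m(X)\ge2n+2k-2\ge 2n+k.$$
This gives the bound for $k+1$, together with an exact sequence
$$H_{2n+k}(X)\to H_{2n+k-2}C^k(V)\to H_{2n+k-1}C^{k+1}(V)\to0 .$$

For $k\ge3$ the first group is zero, since $2k-2>k$.

For $k=2$, the $gr_s$ with $s\ge3$ have minimal dimension at least $2n+3$. So $H_{2n+2}(X)$ is a quotient of $H_{2n+2}(gr_2)$. By 2.2.2 and 2.1.2, this last group is $\bigoplus St^2(W)\otimes St^2(W')$. The connecting map omits the middle member of the last flag, so it is the product up to sign.

The statements about $\mathbf D(V)$ follow from 1.2.2, 1.2.3 and the Hurewicz theorem. ///

## 3. Constructing cycles

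### 3.1 Words

**3.1.1** The group $B_n(V)$ is free on the *words* $(L_1|\dots|L_n)$, that is, on the decompositions of $V$ into lines. We call the $L_i$ the *letters*. Let $\partial_i$ be the map which replaces the letters $L_i,L_{i+1}$ by
$$(L_i)-(L_{i+1})\in St(L_i\oplus L_{i+1}).$$
The various $\partial_i$ land in different terms of $B_{n-1}(V)$. Hence 2.3.2 gives
$$St^2(V)=\{z\in B_n(V):\partial_iz=0\text{ for }1\le i<n\}.$$

**3.1.2** The word $(L_1|\dots|L_n)$ corresponds to $(L_1\cdots L_n)\otimes F$, and $F$ has coefficient $1$ in $L_1\cdots L_n$. So $\varepsilon(z)$ is the sum of the coefficients of the words of $z$.

Let $\ast$ denote the shuffle product of words, *without signs*. For summands of ranks $a$ and $b$, the product of 1.3.1 on $St^2$ is $(-1)^{ab}$ times $\ast$. Indeed, the sign of a shuffle of the second flags is absorbed by reordering the product of the lines. In particular, $\ast$ takes cycles to cycles.

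### 3.2 Iterated integrals

**3.2.1** Let $v_1,\dots,v_n$ be a basis of $V$, and put $v_0:=0$. Let $I(\emptyset)$ be the empty word, and define recursively
$$I(v_1,\dots,v_n):=\sum_{i=1}^n I(v_1,\dots,\widehat{v_i},\dots,v_n)\,\big|\,\big(\langle v_i-v_{i-1}\rangle-\langle v_i-v_{i+1}\rangle\big).$$
The bar means appending a last letter, and the term containing $v_{n+1}$ is to be omitted. Each appended line is a complement to the span of the remaining vectors, so this is an element of $B_n(V)$. For example,
$$I(v_1,v_2)=(\langle v_2\rangle|\langle v_1\rangle)-(\langle v_2\rangle|\langle v_1-v_2\rangle)+(\langle v_1\rangle|\langle v_1-v_2\rangle).$$

**3.2.2 Lemma.** *The element $I(v_1,\dots,v_n)$ lies in $St^2(V)$, and $\varepsilon$ takes the value $1$ on it.*

*Proof:* Only the term $i=n$ of the recursion has nonzero sum of coefficients. This gives the value of $\varepsilon$ by induction. Induction also shows that $\partial_iI=0$ for $i<n-1$.

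To treat $\partial_{n-1}$, apply the recursion twice and collect the terms in which a given pair of vectors has been removed. If the two vectors are not adjacent, the last two letters form a combination of expressions $L|M+M|L$. These have zero boundary.

Suppose the two vectors $x,y$ are adjacent, occurring in the sequence as $p,x,y,q$. Abbreviate $\langle x-y\rangle$ to $xy$, and similarly for the other pairs. The last two letters are
$$(yp-yq)|(xp-xy)+(xp-xq)|(xy-yq).$$
This equals
$$[\,yp|xp-yp|xy+xp|xy\,]+[\,yq|xy-xq|xy+xq|yq\,]-[\,yq|xp+xp|yq\,].$$
In each bracket all the pairs of letters span the same summand of rank two, and the boundaries $(L)-(M)$ cancel. If $y=v_n$ there is no $q$, and only the first bracket occurs. ///

**3.2.3 Lemma.** *If $u_1,\dots,u_a,w_1,\dots,w_b$ is a basis of $V$, then*
$$I(u_1,\dots,u_a)\ast I(w_1,\dots,w_b)=\sum_\sigma I(\sigma),$$
*where $\sigma$ runs over the $\binom{a+b}a$ shuffles of the two sequences.*

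*Proof:* Use induction on $a+b$, the case $ab=0$ being trivial. Expand the right side by 3.2.1. Collect the terms in which $u_i$ is removed and a given shuffle $\tau$ of the other vectors remains.

Let $t_0,t_1,\dots,t_{c+1}$ be the segment of $\tau$ running from $t_0=u_{i-1}$ to $t_{c+1}=u_{i+1}$. Here $u_0=0$ is placed before $\tau$, and terms containing $u_{a+1}$ are omitted. The vector $u_i$ can have been in any of the gaps of this segment. So the last letters add up to
$$\sum_{j=0}^c\big(\langle u_i-t_j\rangle-\langle u_i-t_{j+1}\rangle\big)=\langle u_i-u_{i-1}\rangle-\langle u_i-u_{i+1}\rangle .$$
This does not depend on $\tau$. By induction, summing over $\tau$ gives
$$\big(I(u_1,\dots,\widehat{u_i},\dots,u_a)\ast I(w_1,\dots,w_b)\big)\,\big|\,\big(\langle u_i-u_{i-1}\rangle-\langle u_i-u_{i+1}\rangle\big).$$
The same holds for each $w_j$. The total is the expansion of the left side according to its last letter. ///

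**3.2.4** Let $H$ be a hyperplane of $V$. Suppose $v_1,\dots,v_r$ is a basis of a summand, and that all the $v_i$ map to the same generator of $V/H$.

The letters of $I(v_1,\dots,v_r)$ are among the $\langle v_i\rangle$, which are transverse, and the $\langle v_i-v_j\rangle$ with $i,j\geq1$, which lie in $H$. In the recursion, the last letter is transverse only for the term $\langle v_1-v_0\rangle$. Consequently $I(v_1,\dots,v_r)$ has exactly one word with $r$ transverse letters, namely
$$(\langle v_r\rangle|\dots|\langle v_1\rangle),$$
and its coefficient is $1$.

### 3.3 Generation

**3.3.1 Theorem.** *The abelian group $St^2(V)$ is spanned by the $I(v_1,\dots,v_n)$, where $v_1,\dots,v_n$ runs over the bases of $V$.*

**3.3.2** *Proof:* Let $E\subset St^2(V)$ be their span, and suppose the theorem is known in ranks less than $n$.

Fix a hyperplane $H$. Let $Z_r\subset St^2(V)$ consist of the cycles whose words have only good letters, at most $r$ of them transverse. We have $Z_0=0$, since the letters of a word span $V$. By admissibility, every cycle lies in $Z_n$ for some choice of $H$. So it suffices to prove that
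$$Z_r\subset Z_{r-1}+E\qquad(1\le r\le n).$$
Call a word *normal* if its first $r$ letters are transverse and the others lie in $H$.

**3.3.3 Claim:** *An element $z\in Z_r$ which has no normal words lies in $Z_{r-1}$.*

Suppose not. Among the words of $z$ with $r$ transverse letters, choose one for which the sum of the positions of these letters is least. It is not normal, so it has a letter $M\subset H$ in some position $i$, followed by a transverse letter $L$. Put $U=M\oplus L$. Then $U\cap H=M$.

Consider the words of $z$ which agree with the chosen word outside positions $i,i+1$, and whose letters in these two positions span $U$. At least one of the two letters is transverse, because $U\not\subset H$. At most one is transverse, because $z\in Z_r$. The other letter is good, so it lies in $H$ and equals $M$. The two letters are therefore $M|L'$ or $L'|M$, with $L'$ transverse.

Now take the coefficient of $(L)\in C^1(U)$ in this component of the equation $\partial_iz=0$. It says that the words containing $L|M$ and $M|L$ have equal coefficients in $z$. So exchanging $M$ and $L$ in the chosen word gives another word of $z$. This contradicts minimality and proves the claim.

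**3.3.4** Let $z\in Z_r$ be arbitrary. Group its normal words according to their first $r$ letters and the span $W\subset H$ of the remaining letters. The normal part of $z$ is then a finite sum of expressions
$$(L_1|\dots|L_r|y),\qquad V=L_1\oplus\dots\oplus L_r\oplus W,$$
where $y$ is a combination of words in $W$. If $r=n$, then $W=0$ and $y$ is an integer.

For $i>r$, consider the component of $\partial_iz$ whose first $r$ blocks are $L_1,\dots,L_r$ and whose other blocks span $W$. It is $(L_1|\dots|L_r|\partial_{i-r}y)$. Thus $y$ is a cycle. Since $r\ge1$, the inductive hypothesis makes $y$ a combination of iterated integrals in $W$.

Choose generators $v_i$ of the $L_i$ having the same image in $V/H$, and form
$$z':=I(v_r,\dots,v_1)\ast y .$$
This cycle lies in $E$ by 3.2.3. By 3.2.4 it lies in $Z_r$, and its words with $r$ transverse letters are the shuffles of $(L_1|\dots|L_r)$ with the words of $y$. Its normal part is therefore exactly $(L_1|\dots|L_r|y)$.

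Subtract from $z$ one such $z'$ for each expression in its normal part. The difference lies in $Z_r$ and has no normal words, so it lies in $Z_{r-1}$ by the claim. This proves the theorem. ///

### 3.4 Coinvariants

**3.4.1 Corollary.** *For any basis of $V$, the cycle $I(v_1,\dots,v_n)$ generates $St^2(V)$ as a $\mathbf Z[GL(V)]$-module. The map $\varepsilon$ induces an isomorphism $St^2(V)_{GL(V)}\cong\mathbf Z$.*

*Proof:* The group $GL(V)$ acts transitively on ordered bases, and $gI(v_1,\dots,v_n)=I(gv_1,\dots,gv_n)$. So the first statement follows from 3.3.1. The coinvariants are then a cyclic group, and $\varepsilon$ sends its generator to $1$ by 3.2.2. ///

**3.4.2 Corollary.** *The image of $I(v_1,\dots,v_n)$ generates $\Delta(V)$ as a $\mathbf Z[GL(V)]$-module. The spectrum $\mathbf D(V)_{hGL(V)}$ is $(2n-3)$-connected, and*
$$\pi_{2n-2}\big(\mathbf D(V)_{hGL(V)}\big)\cong H_{2n-2}\big(\mathbf D(V)_{hGL(V)}\big)\cong\Delta(V)_{GL(V)}\cong\mathbf Z/d_n .$$
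*Any homomorphism between admissible rings induces an isomorphism on these groups.*

*Proof:* Generation, connectivity and the first two isomorphisms follow from 2.4.1 and 3.4.1, using the homotopy orbit spectral sequence and the Hurewicz theorem.

Take coinvariants in the exact sequence of 2.4.1. This presents $\Delta(V)_{GL(V)}$ as the quotient of $\mathbf Z$ by the values of $\varepsilon$ on products. By 3.3.1 it suffices to use products of two iterated integrals, of ranks $a$ and $n-a$ with $0<a<n$. By 3.2.3, the value of $\varepsilon$ on such a product is $\pm\binom na$. The quotient is thus $\mathbf Z/d_n$.

Finally, extension of scalars takes the generator $I(e_1,\dots,e_n)$ given by the standard basis to the corresponding generator. ///

This completes the proof of Theorem 1.

**3.4.3** Let $R$ be a connected commutative semi-local ring with infinite residue fields. Then [GKRW, §1.1] identifies $H_d(\mathbf D(R^n)_{hGL_n(R)})$ with the $E_\infty$-homology group $H^{E_\infty}_{n,d}$ of $\coprod_nBGL_n(R)$. We obtain
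$$H^{E_\infty}_{n,2n-2}\cong\mathbf Z/d_n .$$
This extends their Theorem B from infinite fields to all such rings.

**3.4.4 Remark:** One cannot replace $St^2$ by $St\otimes St$ in 3.4.1. Let $R$ be local with nonzero maximal ideal, and let $n=2$. Reduction to the residue field gives a second nonzero invariant pairing on $St(V)$. Take distinct lines $L,L'$ with the same reduction, and put $x=(L)-(L')$. On $x\otimes x$ the standard pairing takes the value $2$, while the second vanishes. So the coinvariants of $St(V)\otimes St(V)$ have rank at least two.

### 3.5 The rank filtration

We need one fact about $K$-theory: if $\bar k$ is an algebraically closed field, then $K_{2n}(\bar k)$ is divisible for $n\ge1$. This comes from Suslin's computation of these groups; see [W, Theorem VI.1.6].

**3.5.1 Corollary.** *Let $R$ be commutative and admissible, and let $n\geq 1$. Then $\pi_{2n}F_nK(R)\to K_{2n}(R)$ is surjective. The map $\pi_{2n-1}F_nK(R)\to K_{2n-1}(R)$ is surjective with kernel $\mathbf Z/d_{n+1}$.*

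*Proof:* Put $Y(R):=K(R)/F_nK(R)$. By 1.2.3 and 3.4.2, its first filtration quotient is $(2n-1)$-connected with $\pi_{2n}\cong\mathbf Z/d_{n+1}$. All the later quotients are $(2n+1)$-connected. Hence $\pi_{2n-1}Y(R)=0$ and $\pi_{2n}Y(R)\cong\mathbf Z/d_{n+1}$. We get an exact sequence
$$\pi_{2n}F_nK(R)\to K_{2n}(R)\xrightarrow{\ \rho\ }\mathbf Z/d_{n+1}\to\pi_{2n-1}F_nK(R)\to K_{2n-1}(R)\to0 .$$

Choose a homomorphism from $R$ to an algebraically closed field $\bar k$. By the last statement of 3.4.2, it induces an isomorphism $\pi_{2n}Y(R)\to\pi_{2n}Y(\bar k)$. So $\rho$ factors through the divisible group $K_{2n}(\bar k)$. Its target is finite, and therefore $\rho=0$. ///

This is Theorem 2. For infinite fields, the same argument could also be run starting from [GKRW, Theorems A and B].

**3.5.2** For $n=1$ the exact sequence of Theorem 2 is the familiar
$$0\to\mathbf Z/2\to\pi_1^s(BR^\times_+)\to R^\times\to0.$$
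When $n+1$ is not a prime power, it says that $K_{2n-1}(R)$ is already equal to $\pi_{2n-1}F_nK(R)$.

The cycles $I(v_1,\dots,v_n)$ are defined over any ring, whereas the proof that they generate uses admissibility. I do not know whether they generate $St^2(\mathbf Z^n)$ for all $n$.

## References

[C] *Counterexamples to Rognes' connectivity conjecture*, arXiv:2612.16744.

[CRR] S. Charlton, D. Radchenko, D. Rudenko, *Multiple polylogarithms and the Steinberg module*, arXiv:2505.02202.

[G] A. Goncharov, *Galois symmetries of fundamental groupoids and noncommutative geometry*, Duke Math. J. 128 (2005).

[GKRW] S. Galatius, A. Kupers, O. Randal-Williams, *$E_\infty$-cells and general linear groups of infinite fields*, arXiv:2005.05620.

[MNP] J. Miller, R. Nagpal, P. Patzt, *Stability in the high-dimensional cohomology of congruence subgroups*, Compos. Math. 156 (2020), 822–861; corrigendum, arXiv:2508.14945.

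[MPW] J. Miller, P. Patzt, J. Wilson, *On rank filtrations of algebraic K-theory and Steinberg modules*, arXiv:2303.00245.

[R1] J. Rognes, *A spectrum level rank filtration in algebraic K-theory*, Topology 31 (1992), 813–845.

[R2] J. Rognes, *Motivic complexes from the stable rank filtration*, notes; Conjecture 4.6.3 as quoted in [GKRW, §1.1].

[R3] J. Rognes, *The weight and rank filtrations*, arXiv:2110.12264.

[S] C. Simpson, *On the Breen-Baez-Dolan stabilization hypothesis for Tamsamani's weak n-categories*, arXiv preprint, October 1998.

[W] C. Weibel, *The K-book*, Graduate Studies in Mathematics 145, AMS, 2013.
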